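\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{COR}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\WW}{\widehat{W}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Universal Polytopes and the Congruence Subgroups of the Apollonian Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Modulo an odd prime $p$, the Coxeter group $[\infty,3,3]$ yields regular polytopes of types
$\{p,3,3\}$, $\{p,p,3\}$ and $\{p,p,p\}$. We prove the conjectures of Monson and Weiss, and of
Monson and Schulte, that these polytopes are universal. This is the prime case of a congruence
subgroup theorem for the Apollonian group: for every $N$, the level $N$ congruence subgroups of
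the circle stabilizers generate a congruence subgroup of the whole group, namely the principal one
if $N$ is odd. Thus every modular map is the facet of a finite universal polytope with tetrahedral
vertex-figures. When $N$ is prime to $35$, the corresponding universal polytopes are finite in every rank.
\end{abstract}

\section{Introduction}
\label{intro}

A regular polytope is \textit{universal} if it covers all regular polytopes with the same facets and
vertex-figures. To decide when such a polytope is finite is a central problem of the subject, unsolved
in general even when the vertex-figures are simplices (see \cite[Ch.~4]{arp} and \cite[\S 4]{sw}).

In \cite{ms1,ms2,ms3}, Monson and Schulte built finite regular polytopes by reducing crystallographic
Coxeter groups modulo an odd prime $p$. The group $W=[\infty,3,3]$ gives a polytope
$\mathcal{C}_{p,3,3}$ whose facets are the modular maps $\mathcal{M}_{p,3}$. The family begins with the
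simplex, the $120$-cell, and a polytope whose facets are copies of Klein's map. Following a presentation
conjectured by Monson and Weiss \cite{mw} in 1990, they conjectured that $\mathcal{C}_{p,3,3}$ is always
universal, as are its relatives $\mathcal{C}_{p,p,3}$ and $\mathcal{C}_{p,p,p}$
\cite[Conjectures 1--3]{ms2}. Coset enumeration confirmed the first conjecture for $p\leq 31$, and we
know of no later progress.

The underlying question is arithmetic. The group $W$ is the symmetry group of an Apollonian circle
packing, and contains the Apollonian group with index $24$. Its even subgroup is a thin subgroup of
$PSL_2(\Z[i])$, in which each circle is stabilized by a copy of $PSL_2(\Z)$. Being virtually free, $W$ has
an abundance of non-congruence subgroups of finite index. Our main result, Theorem~\ref{main}, shows that
this failure is always visible on some circle:

\begin{quote}
\textit{For every $N\geq 1$, the normal closure in $W$ of the level $N$ principal congruence subgroup of
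$PSL_2(\Z)$ is a congruence subgroup of $W$. For $N$ odd it is the principal congruence subgroup of
level $N$.}
\end{quote}

\noindent
We also identify the normal closure for even $N$. The three conjectures follow for all $p$
(Theorem~\ref{conj}). We then pass to higher ranks, and show that for each $N$ prime to $35$ the modular
map of level $N$ begins an infinite tower of finite universal polytopes of type $\{N,3,\ldots,3\}$
(Theorem~\ref{tower}). The simplices and the cubes are the towers for $N=3$ and $N=4$.

The congruence quotients of the Apollonian group were determined by Fuchs \cite{fuchs}, and their
generation by circle stabilizers is used by Varj\'u \cite[Appendix]{bk} and in \cite{fsz}. Our concern is
with their defining relations. The main tool is Garland's spectral method \cite{gar,zuk,opp}, which shows
that the edge graph of the dual universal polytope, finite or not, expands well. Steiner chains of circles
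then produce a set of vertices which expands badly, and this forces the graph to be small. Rotations of
maximal period enter here much as they do in the work of Bourgain, Gamburd and Sarnak on Markoff triples
\cite{bgs}. For composite moduli we show that different primes commute, a familiar theme in the
congruence subgroup problem (see \cite{pr}).

Section~\ref{nota} fixes notation, and Section~\ref{crit} contains two general criteria. We treat prime
moduli in Section~\ref{primes} and arbitrary moduli in Section~\ref{moduli}. The polytopes of rank $4$
are described in Section~\ref{polfour}, and those of higher rank in Section~\ref{high}.

\section{Notation}
\label{nota}

For polytopes and string C-groups we follow \cite{arp}. Let $W_n=\langle r_0,\ldots,r_{n-1}\rangle$ be the
Coxeter group $[\infty,3,\ldots,3]$ of rank $n$, and put $W:=W_4$, $H:=W_3$. Here $r_j$ is the reflection
with root $\beta_j$, where
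\[ \beta_j\cdot\beta_j=1,\qquad \beta_0\cdot\beta_1=-1,\qquad
\beta_j\cdot\beta_{j+1}=-\tfrac12\quad (j\geq 1), \]
and the other products vanish. Reducing the lattice $\bigoplus\Z\beta_j$ modulo an odd prime $p$ gives an
orthogonal space $V_n$ over the field $\Z_p$, on which $W_n$ induces a group $W_n^p$. The Gram determinant is
$(2-n)/2^{n-1}$, so $V_n$ is non-singular unless $p\mid n-2$. We identify
$\langle r_1,\ldots,r_{n-1}\rangle$ with $S_n$, taking $r_j=(j\;\,j{+}1)$. A superscript $+$ indicates an even
subgroup. The normal closure of $T:=r_1r_0$ is $W_n^+$, since $r_0=r_1$ forces all $r_j$ to be equal.

For non-singular $V$, the groups $O_1(V)$ and $O_2(V)$ are generated by the reflections whose roots have
square or non-square norm, respectively. In all our cases $O_1(V)$ is the kernel of the spinor norm, and its
even subgroup is $\Omega(V)$. We need one consequence of the classification of finite reflection groups in
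\cite{zs} (see \cite[Thm.~3.1 and Table~1]{ms1}):

\begin{itemize}
\item[(R)] If $p\geq 11$ and $\dim V\geq 3$, then an irreducible subgroup of $O(V)$ generated by reflections,
two of which have a product of period greater than $5$, is $O(V)$, $O_1(V)$ or $O_2(V)$.
\end{itemize}

\noindent
Thus $W_n^p=O_1(V_n)$ if $p\geq 11$ and $p\nmid n-2$. By \cite[\S 4.1]{ms2}, $W^3\cong S_5$, while for
$p\geq 5$
\begin{equation}\label{order}
W^p=O_1(V_4),\qquad |W^p|=p^2(p^2-1)(p^2-\epsilon).
\end{equation}
Throughout, $\epsilon=\pm1$ is defined by $p\equiv\epsilon \pmod 4$.

In rank $4$ we identify the lattice with that of the Hermitian $2\times2$ matrices $M$ over $\Z[i]$, with
$M\cdot M=-\det M$, by taking $\beta_0,\ldots,\beta_3$ to be
\[ \begin{bmatrix}0&-1\\-1&0\end{bmatrix},\quad
\begin{bmatrix}1&1\\1&0\end{bmatrix},\quad
\begin{bmatrix}-1&0\\0&1\end{bmatrix},\quad
\begin{bmatrix}1&i\\-i&0\end{bmatrix}. \]
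Then $W$ acts faithfully on the Riemann sphere, with $r_0,\ldots,r_3$ sending $z$ to
\[ -\bar z,\qquad 1-\bar z,\qquad 1/\bar z,\qquad \bar z+i . \]
The orbit of the real axis is an Apollonian packing, and $H\cong PGL_2(\Z)$ preserves that axis. Let
$\WW\leq SL_2(\Z[i])$ be the preimage of $W^+$. It acts on the lattice by $M\mapsto gMg^*$.

Let $v:=\left[\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right]$, a unit vector fixed by $H$. For a column
vector $e$ over $\Z$ or $\Z_p$ put $u_e:=ee^{\sf T}\in v^\perp$, and let $e_1,e_2$ be the standard basis. Then
\begin{equation}\label{null}
hu_e=u_{he}\;\;(h\in H),\qquad u_e\cdot u_f=-\tfrac12\det(e,f)^2,\qquad r_3v=-v+2u_{e_1}.
\end{equation}
In particular, $H^p=\{h\in GL_2(\Z_p)\mid\det h=\pm1\}/\{\pm1\}$ has order $p(p^2-1)$.

Finally, $\Gamma(N)$ denotes the level $N$ principal congruence subgroup of $SL_2(\Z)$, or its image in $H$.
We let $U_n(N)$ be the quotient of $W_n$ by the normal closure of $\Gamma(N)$. Since $\Gamma(p)$ acts trivially
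on $V_n$, there is an epimorphism $U_n(p)\rightarrow W_n^p$, whose kernel we always call $Z$. The image of $H$
in each of these two groups is $H^p$.

\section{Two Criteria}
\label{crit}

The first lemma is Garland's inequality, essentially in the form given in \cite{zuk,opp}. Consider a graph with
a chosen family of triangles. The \textit{link} of a vertex $x$ is the graph on the neighbours of $x$ in which
$y,y'$ are joined when $\{x,y,y'\}$ belongs to the family.

\begin{LEM}\label{garland}
Let $\CG$ be a connected $k$-regular graph, possibly infinite, with adjacency operator $A$. Suppose each link is
$d$-regular, $d>0$, and that its adjacency operator $B$ satisfies
$\langle Bf,f\rangle\leq\lambda d\|f\|^2$ whenever $\sum f=0$, where $0\leq\lambda<\frac12$. Put
$\kappa:=k\lambda/(1-\lambda)$. Then every finitely supported real function $f$ on the vertices of $\CG$ satisfies
\begin{equation}\label{gineq}
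\langle Af,f\rangle\;\leq\;\kappa\|f\|^2+(k-\kappa)\frac{(\sum f)^2}{|\CG|},
\end{equation}
where the last term is $0$ if $\CG$ is infinite.
\end{LEM}

\pf The restriction $f_x$ of $f$ to the link of $x$ satisfies
\[ \langle Bf_x,f_x\rangle\leq\lambda d\|f_x\|^2+(1-\lambda)\,d\,(Af(x))^2/k . \]
Each edge lies in $d$ links and each vertex in $k$. Summing over $x$, we find that the operator
\[ (1-\lambda)A^2-kA+\lambda k^2=(1-\lambda)(A-k)(A-\kappa) \]
is positive semidefinite on $\ell^2(\CG)$. So the only possible point of the spectrum above $\kappa$ is $k$, which
is then isolated and hence an eigenvalue. Its eigenfunctions are constant, since $\CG$ is connected. This gives
(\ref{gineq}).
\qed

We shall use this to bound $|Z|$. The next lemma shows that a rough bound is enough.

\begin{LEM}\label{central}
Let $p\geq7$ and $n\geq 4$, and suppose that $T$ centralizes $Z$, as it must if $|Z|<p$. Then $U_n(p)$ is finite.
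If also $V_n$ is non-singular and $W_n^p=O_1(V_n)$, then $Z$ is trivial.
\end{LEM}

\pf A group of order less than $p$ has no automorphism of period $p$, which explains the remark in the statement.
The conjugates of $T$ generate $U_n(p)^+$. Hence $Z$ is central in this group, which is also perfect, since
$T\in (H^p)^+\cong PSL_2(p)$. By Schur's theorem, a group whose centre has finite index has a finite commutator
subgroup. Thus $U_n(p)$ is finite.

In the non-singular case, the universal central extension of $\Omega(V_n)$ is its double cover
$\mbox{Spin}(V_n)$ (see \cite{st}). The preimage there of $(H^p)^+=\Omega(V_3)$ is the non-split extension
$SL_2(p)$. But $(H^p)^+$ lifts isomorphically to $U_n(p)^+$. So $Z$ is trivial.
\qed

\section{The group $[\infty,3,3]$ with a prime modulus}
\label{primes}

\begin{THM}\label{prime}
For every odd prime $p$, the map $U_4(p)\rightarrow W^p$ is an isomorphism.
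\end{THM}

For $p=3$ or $5$, $U_4(p)$ is a quotient of the finite Coxeter group $[p,3,3]$, whose order is $|W^p|$. For the rest
of the section, then, let $p\geq 7$ and $U:=U_4(p)$.
\medskip

\noindent
{\bf 4.1.\ The tangency graph}

Let $\CG$ be the graph whose vertices are the cosets of $H^p$ in $U$, with base vertex $o$, and whose edges are the
images of $\{o,r_3o\}$. It is connected, and by (\ref{order}) it has
\begin{equation}\label{size}
|\CG|=p(p^2-\epsilon)\,|Z|
\end{equation}
vertices. There is an equivariant map $\pi:\CG\rightarrow V_4$ with $\pi(o)=v$.

The stabilizer of $\pm e_1$ in $H^p$ is $\langle r_0,r_1\rangle$, which commutes with $r_3$. By (\ref{null}), the
neighbours of $o$ are therefore vertices $o_e$, indexed by the $k:=(p^2-1)/2$ pairs $\pm e$ of non-zero vectors in
$\Z_p^2$, with
\begin{equation}\label{nbr}
\pi(o_e)=-v+2u_e,\qquad \pi(o_e)\cdot\pi(o_f)=1-2\det(e,f)^2 .
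\end{equation}
As triangles we take the images of $\{o,r_3o,r_2r_3o\}$. This set is permuted transitively by
$\langle r_2,r_3\rangle$, so the triangles through $o$ form one $H^p$-orbit. Hence $o_e$ and $o_f$ are joined in the
link exactly when $\det(e,f)=\pm1$.

The link is $p$-regular. Two distinct vertices of it have no common neighbour there if $e,f$ are proportional, and have
two otherwise. Thus
\begin{equation}\label{square}
B^2=pI+2(J-J'),
\end{equation}
where $J$ is the all-ones matrix, and $J'$ is block diagonal with all-ones blocks. Since $J'$ is positive
semidefinite, Lemma~\ref{garland} applies with $\lambda=1/\sqrt p$ and
\[ \kappa=\frac{k}{\sqrt p-1}=\tfrac12(p+1)(\sqrt p+1). \]

\noindent
{\bf 4.2.\ Steiner chains}

Let $a\in\Z_p$ be non-zero; we do not distinguish $a$ from $-a$. A path $(x,w,y)$ in $\CG$ has \textit{type} $a$ if
$\pi(x)\cdot\pi(y)=1-2a^2$. By (\ref{nbr}), the paths of type $a$ with middle vertex $o$ correspond to the pairs
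$(\pm e,\pm f)$ with $\det(e,f)=\pm a$. So $U^+$ is sharply transitive on the paths of type $a$, and the stabilizer of
such a path in $U$ has order $2$.

Let $S(a)$ be the set of ends of the $kp$ paths of type $a$ which start at $o$. These sets are disjoint and do not
contain $o$. For $y\in S(a)$, the stabilizer $R$ of $o$ and $y$ in $U^+$ is sharply transitive on their common
neighbours. Its order $m_a$ is independent of $y$, and
\begin{equation}\label{count}
m_a\,|S(a)|=kp .
\end{equation}
Note that $S(1)$ is the set of neighbours of $o$, so $m_1=p$.

\begin{LEM}\label{steiner}
{\rm (a)} If $a\neq\pm1$, then $R$ acts faithfully as a group of rotations of a non-singular plane, and contains a
rotation with trace $4a^{-2}-2$.\\
{\rm (b)} For all $a$ and $b$, each vertex in $S(a)$ has at least $m_a$ neighbours in $S(b)$, and at least $2m_a$ if
$a^2+b^2=1$.
\end{LEM}

\pf Let $(o,w,y)$ have type $a$. Label the neighbours of $w$ by vectors as above, so that $o,y$ have labels $e,f$ with
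$\det(e,f)=a$. If $a=\pm1$, then $y$ is adjacent to $o$, and the $p$ paths $(o,y,y')$ of type $b$ give (b).

Now let $a\neq\pm1$. The plane $\langle v,\pi(y)\rangle$ has Gram determinant $4a^2(1-a^2)\neq 0$. The stabilizer of $o$
and $y$ in $U$ lies in $H^p$ and fixes this plane pointwise. It therefore acts faithfully on the orthogonal plane $\Pi$,
with $R$ acting by rotations.

The neighbour $w'$ of $w$ with label $(e+f)/a$ is adjacent to both $o$ and $y$, so some $\rho\in R$ maps $w$ to $w'$.
(This is one step along a Steiner chain.) Adjacent vertices have inner product $-1$. Hence the projections $z,z'$ of
$\pi(w),\pi(w')$ on $\Pi$ satisfy
\[ z\cdot z=1-\frac1{1-a^2},\qquad z\cdot z'=-1-\frac1{1-a^2}. \]
The trace of $\rho$ on $\Pi$ is $2(z\cdot z')/(z\cdot z)=4a^{-2}-2$, as claimed in (a).

Next choose $f'$ with $\det(f,f')=1$ and $\det(e,f')=b$. The neighbour $y'$ of $w$ with this label lies in $S(b)$ and is
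adjacent to $y$. By (\ref{nbr}), $\pi(y')+\pi(y)$ is a non-zero isotropic vector orthogonal to $\pi(y)$, so it is not in
$\langle v,\pi(y)\rangle$. Thus $\pi(y')$ has a non-zero projection on $\Pi$, which no non-trivial rotation can fix. The
$R$-orbit of $y'$ supplies $m_a$ neighbours of $y$ in $S(b)$.

If $a^2+b^2=1$, then $\pi(y')+\pi(y)$ is also orthogonal to $v$, and so is itself the projection. Being isotropic, it is
not fixed by a reflection of $\Pi$ either. The full stabilizer then supplies $2m_a$ neighbours.
\qed

\noindent
{\bf 4.3.\ Proof of Theorem~\ref{prime}}

By Lemma~\ref{central} it suffices to show that $|Z|<p$.

Let $\tau$ have period $p-1$ or $p+1$ in the multiplicative group of the field of order $p^2$. Then $\tau+\tau^{-1}$ is a
non-zero element of $\Z_p$, and we put $a:=2/(\tau+\tau^{-1})\neq\pm1$. The rotation in Lemma~\ref{steiner}(a) has
eigenvalues $\tau^{\pm2}$, so $m_a$ is at least $(p-1)/2$ or $(p+1)/2$, respectively. The type $a$ determines, and is
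determined by, the pair $\tau^{\pm2}$. We thus obtain $\frac12\varphi(\frac{p-1}2)+\frac12\varphi(\frac{p+1}2)$ types,
where $\varphi$ is Euler's function.

Let $\mathcal A$ consist of these types together with $1$. Put $\nu:=|\mathcal A|$ and
$\mu:=\sum_{a\in\mathcal A}m_a$. Let $f$ equal $m_a$ on $S(a)$ for $a\in\mathcal A$, and $0$ elsewhere. By (\ref{count})
and Lemma~\ref{steiner}(b),
\[ \textstyle\sum f=kp\nu,\qquad \|f\|^2=kp\mu,\qquad \langle Af,f\rangle\geq\mu\|f\|^2 . \]
By (\ref{size}), $|\CG|\geq 2kp|Z|$. So if $\mu>\kappa$, then (\ref{gineq}) shows that $Z$ is finite, with
\begin{equation}\label{bound}
|Z|\leq\frac{(k-\kappa)\,\nu^2}{2\mu(\mu-\kappa)} .
\end{equation}

Suppose first that $p\geq13$. We claim that $\mu\geq1.1\,\kappa$. Certainly
\[ \mu\geq p+\tfrac14(p-1)\left(\varphi(\tfrac{p-1}2)+\varphi(\tfrac{p+1}2)\right). \]
For $p=13$ this gives $\mu\geq37$, while $\kappa<33$. Inspection of the multiplicative function $\varphi(m)^2/m$ on prime
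powers shows that it is at least $4$ for odd $m\geq7$, and at least $4/3$ for even $m\geq8$. For $p\geq17$ the two values of
$\varphi$ therefore add up to more than $2.2\sqrt{p-1}$. Using $(p-1)^{3/2}\geq p^{3/2}-1.5\sqrt p$, we get
\[ \mu-1.1\,\kappa\;\geq\;0.45\,p-1.375\sqrt p-0.55\;>\;0, \]
proving the claim. Since $\nu\leq2\mu/(p-1)$, it follows from (\ref{bound}) that
\[ |Z|\leq\frac{p+1}{p-1}\cdot\frac{\mu}{\mu-\kappa}\leq\frac{14}{12}\cdot11<13\leq p . \]

For $p=11$ we have $k=60$, $\nu=4$, $\mu\geq11+5+5+6=27$ and $\kappa<25.9$. So (\ref{bound}) gives $|Z|<10$.

For $p=7$ we adjust $f$. By Lemma~\ref{steiner}(a), for $a=2$ or $3$ the group $R$ is a cyclic subgroup of $PSL_2(7)$
containing an element of period $3$ or $4$, respectively. Hence $m_2=3$ and $m_3=4$, and $S(1),S(2),S(3)$ have $24,56,42$
elements. Let $f$ take the values $3,2,1,1$ on $\{o\},S(1),S(2),S(3)$, and $0$ elsewhere. Since $2^2+2^2=1$ in $\Z_7$,
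Lemma~\ref{steiner}(b) shows that $Af$ is at least $48,31,15,16$ on these four sets. Thus
\[ \textstyle\sum f=149,\qquad\|f\|^2=203,\qquad\langle Af,f\rangle\geq3144 . \]
As $k=24$ and $\kappa<14.6$, (\ref{gineq}) gives $350\,|Z|=|\CG|<1200$. So $|Z|\leq3$, and the proof is complete.
\qed

\section{The group $[\infty,3,3]$ with an arbitrary modulus}
\label{moduli}

It is now convenient to work in $\WW$. The group $W$ acts on $\WW$ by conjugation, the map $z\mapsto m(\bar z)$ acting as
$g\mapsto m\bar gm^{-1}$. Let $K(N)$ be the subgroup generated by the $W$-conjugates of $\Gamma(N)\leq SL_2(\Z)$. Since
$r_0$ normalizes $\Gamma(N)$, this is just the normal closure of $\Gamma(N)$ in $\WW$. Its elements are congruent to $I$
modulo $N$.

For odd $N$, let $\Lambda(N):=\{g\in\WW\mid g\equiv I \bmod N\}$. For even $N$, we require in addition that the
off-diagonal entries of $g$ have imaginary parts divisible by $2N$. In either case $\Lambda(N)$ is a group, lying between the
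principal congruence subgroups of $\WW$ of levels $N$ and $2N$.

\begin{THM}\label{main}
For every $N\geq1$ we have $K(N)=\Lambda(N)$. The index $\psi(N)$ of this subgroup in $\WW$ is multiplicative, with
$\psi(2)=24$ and
\[ \psi(p^e)=\left\{\begin{array}{ll}
384\cdot2^{6(e-2)}\;,&\mbox{ if } p=2,\; e\geq2\\
120\cdot3^{6(e-1)}\;,&\mbox{ if } p=3,\; e\geq 1\\
p^{6e}(1-p^{-2})(1-\epsilon p^{-2})\;,&\mbox{ if } p\geq5,\; e\geq 1.
\end{array}\right. \]
\end{THM}

We prepare for the proof with two lemmas. Lift $T$ to
$T_{12}:=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. This matrix is fixed by $r_3$ and inverted by $r_1$. We
may thus define $T_{\sigma(1)\sigma(2)}$ to be its conjugate by $\sigma\in S_4$, and then $T_{lj}=T_{jl}^{-1}$. Write
$T_{jl}=I+X_{jl}$, and abbreviate $\left[\begin{smallmatrix}x&y\\z&-x\end{smallmatrix}\right]$ to $(x,y,z)$. Then
$X_{jl}^2=0$ and
\[ \begin{array}{lll}
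X_{12}=(0,1,0),&X_{13}=(0,0,1),&X_{23}=(-1,1,-1),\\
X_{14}=(i,1,1),&X_{24}=(-1-i,2i,-1),&X_{34}=(1-i,-1,-2i).
\end{array} \]
These six matrices form a $\Z$-basis of
\[ \mathcal L:=\{(x,y,z)\in\Z[i]^3\mid \mbox{Im}\,y\mbox{ and }\mbox{Im}\,z\mbox{ are even}\}. \]
Since $r_0$ sends $(x,y,z)$ to $(\bar x,-\bar y,-\bar z)$, it acts on them by
\begin{equation}\label{rzero}
X_{1l}\mapsto-X_{1l},\qquad X_{jl}\mapsto X_{jl}-2X_{1j}+2X_{1l}\qquad(j,l\neq1).
\end{equation}
For distinct $j,l,m$, any two of $T_{jl},T_{jm},T_{lm}$ generate the same conjugate of $SL_2(\Z)$. Let $\Gamma_{jlm}(N)$ be
the corresponding conjugate of $\Gamma(N)$. Together the $T_{jl}$ generate $\WW$, since the group they generate contains $-I$
and lifts of $T$ and of all $3$-cycles in $S_4$.

\begin{LEM}\label{layer}
Let $q$ be a prime dividing $N$. Then $K(N)/K(qN)$ is an elementary abelian $q$-group, generated by the images $x_{jl}$ of the
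$T_{jl}^N$.
\end{LEM}

\pf The map $I+NX\mapsto X$ identifies $\Gamma(N)/\Gamma(qN)$ with the additive group of matrices of trace $0$ over $\Z_q$,
which has basis $X_{12},X_{13},X_{23}$. So the image of $\Gamma_{jlm}(N)$ is generated by $x_{jl},x_{jm},x_{lm}$, which commute
and have periods dividing $q$. By (\ref{rzero}), $r_0$ inverts $x_{1l}$ and maps $x_{jl}$ to $x_{jl}x_{1j}^{-2}x_{1l}^2$. The group
$M$ generated by all the $x_{jl}$ is therefore $W$-invariant, and so equals $K(N)/K(qN)$. By symmetry, it remains to prove that
$x_{13}$ commutes with $x_{24}$.

Let $q=2$. Since $[\Gamma(N),\Gamma(2)]\leq\Gamma(2N)$, the element $x_{13}$ commutes with the images of $T_{12}^2$, $T_{14}^2$ and
$-I$. These three matrices generate $\Gamma_{124}(2)$, which contains $T_{24}^N$.

Let $q$ be odd. The three groups $\langle x_{12},x_{34}\rangle$, $\langle x_{13},x_{24}\rangle$, $\langle x_{14},x_{23}\rangle$
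centralize one another. Applying $r_0$ to the relation $[x_{23},x_{24}]=1$, we get
\[ [x_{13}^2,x_{24}]=[x_{14}^2,x_{23}] . \]
This element lies in two of the three groups, so is central in $M$. As $q$ is odd, it follows by symmetry that all the commutators
$c(j,l,j',l'):=[x_{jl},x_{j'l'}]$ with four distinct indices are central, of period dividing $q$, and that $c$ is unchanged when its
second and fourth arguments are exchanged. But $c$ is inverted when its first two arguments are exchanged. The product of these two
exchanges has period $3$ and inverts $c$. Hence $c=c^{-1}$, and so $c=1$.
\qed

For an odd prime $q$, Theorem~\ref{prime} says that $K(q)=\Lambda(q)$. Indeed, any $g\in\Lambda(q)$ acts trivially on $V_4$, so
$g$ or $-g$ lies in $K(q)$, and reduction modulo $q$ rules out $-g$. Thus $\WW/K(q)$ is a subgroup of order $|W^q|$ in
$SL_2(\Z[i]/q)$. For $q\geq5$ it is the whole group, which is $SL_2(q^2)$ or $SL_2(q)\times SL_2(q)$. For $q=3$ it is a double cover of
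$A_5$ with just one involution, and so is $SL_2(5)$. All these groups have trivial Schur multiplier.

\begin{LEM}\label{coprime}
Let $q$ be an odd prime not dividing $N$. Modulo $K(qN)$, every $T_{jl}^N$ commutes with every $T_{j'l'}^q$. Moreover,
$K(N)\cap K(q)=K(qN)$ and $K(N)K(q)=\WW$.
\end{LEM}

\pf Let $x_{jl}$ and $y_{jl}$ be the images of $T_{jl}^N$ and $T_{jl}^q$ in $Q:=\WW/K(qN)$. We have
$SL_2(\Z/qN)=SL_2(\Z/q)\times SL_2(\Z/N)$. So the images of $\Gamma_{jlm}(N)$ and $\Gamma_{jlm}(q)$ commute, the first being
generated by any two of $x_{jl},x_{jm},x_{lm}$ and the second by any two of $y_{jl},y_{jm},y_{lm}$. In particular, $x_{13}$ commutes
with $y_{12}$ and $y_{14}$, and hence with $y_{24}$. By symmetry this proves the first assertion.

The groups $M':=\langle x_{jl}\rangle$ and $M'':=\langle y_{jl}\rangle$ thus commute and generate $Q$. They are therefore normal, and
so are the images of $K(N)$ and $K(q)$. Now $M'$ is an extension of $Q/M''=\WW/K(q)$ by the central subgroup $M'\cap M''$. Since the
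Schur multiplier is trivial, we need only show that $M'$ is perfect.

The group $Q$ acts on $M'$ by inner automorphisms, and so acts trivially on its abelianization. Each $x_{jl}$ has odd period, and is
inverted by a lift of the double transposition in $S_4$ which exchanges $j$ and $l$. So the abelianization is trivial.
\qed

\noindent
\textbf{Proof of Theorem~\ref{main}.} Clearly $K(N)\leq\Lambda(N)$ for odd $N$. The same holds for even $N$, because by
Lemma~\ref{layer} the group $K(N)$ is generated by $K(2N)$ and the matrices $I+NX_{jl}$. We prove equality by induction, starting from
$N=1,2,4$. The case $N=1$ is clear.

The group $\WW/K(2)$ is a quotient of $[2,3,3]^+\cong S_4$, each of whose non-trivial normal subgroups contains $r_1r_3$. The lifts of
$r_1r_3$ have diagonal entries $\pm i$, so are not congruent to $I$ modulo $2$. Hence $K(2)=\Lambda(2)$, with index $24$.

Let $s_1=r_0,s_2,s_3,s_4$ be the conjugates of $r_0$ under $S_4$, indexed in the natural way; these generate the Apollonian group. Since
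$T_{jl}^2$ is a lift of $s_ls_j$, the elementary abelian group $K(2)/K(4)$ is generated by $-I,T_{12}^2,T_{13}^2,T_{14}^2$. These matrices
have the form $I+2X$ with
\[ X\equiv(1,0,0),\;(0,1,0),\;(0,0,1),\;(i,1,1)\pmod 2, \]
and so generate a group of order $16$ modulo $4$. Hence $K(4)=\Lambda(4)$, with index $384$.

Now suppose that $K(N)=\Lambda(N)$, and let $q$ be a prime, with $4\mid N$ if $q=2$. If $q\nmid N$, then Lemma~\ref{coprime} gives
$K(qN)=\Lambda(N)\cap\Lambda(q)=\Lambda(qN)$ and $\psi(qN)=\psi(q)\psi(N)$. If $q\mid N$, then by Lemma~\ref{layer} each element of
$\Lambda(N)$ is equivalent modulo $K(qN)$ to a product
\[ \prod_{j<l}T_{jl}^{Nc_{jl}}\;\equiv\;I+N\sum_{j<l}c_{jl}X_{jl}\pmod{N^2}. \]
This product lies in $\Lambda(qN)$ exactly when $\sum c_{jl}X_{jl}\in q\mathcal L$. For odd $q$ the reason is that $\mathcal L$ has index $4$
in $\Z[i]^3$; for $q=2$ it follows from the definition of $\Lambda(2N)$, as $4N\mid N^2$. In that case $q$ divides every $c_{jl}$, and the
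product lies in $K(qN)$. Thus $K(qN)=\Lambda(qN)$ and $\psi(qN)=q^6\psi(N)$.
\qed

\begin{COR}\label{csp}
A subgroup $\Delta$ of finite index in $\WW$ is a congruence subgroup if and only if it meets every circle stabilizer
$g\,SL_2(\Z)\,g^{-1}$, $g\in\WW$, in a congruence subgroup of that stabilizer.
\end{COR}

\pf Necessity is clear. Conversely, there are only finitely many $\Delta$-conjugacy classes of circle stabilizers, so a single level $N$
serves for all. Then $\Delta\geq K(N)=\Lambda(N)$.
\qed

The theorem also bears on reciprocity. Let $E_3(\mathcal O,N)$ be the normal subgroup of $SL_3(\mathcal O)$ generated by the elementary matrices
congruent to $I$ modulo $N$. By \cite[Thms.~3.6 and 4.1]{bms}, $E_3(\Z,N)$ contains $\Gamma(N)$. By the same theorems, a matrix in
$SL_2(\Z[i])$ with first row $(a,b)$, congruent to $I$ modulo $N=4$ or $8$, lies in $E_3(\Z[i],N)$ just when the quadratic or quartic residue
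symbol $(b/a)$, respectively, equals $1$.

\begin{COR}\label{recip}
For all $N$ we have $\Lambda(N)\leq E_3(\Z[i],N)$. In particular, the quadratic symbol $(b/a)$ is trivial on $\Lambda(4)$, and the quartic
symbol is trivial on $\Lambda(8)$.
\end{COR}

\pf The group $E_3(\Z[i],N)$ contains every conjugate of $\Gamma(N)$, and so contains $K(N)$.
\qed

\noindent
\textbf{Remark}. Neither symbol is trivial on any congruence subgroup of $SL_2(\Z[i])$ itself. Corollary~\ref{recip} is a group-theoretic
counterpart of the quadratic and quartic invariants with which Haag, Kertzer, Rickards and Stange \cite{hkrs} disproved the local-global
conjecture for Apollonian packings. We claim no new obstruction for curvatures.

\section{The universal polytopes}
\label{polfour}

For $N\geq3$, let $\mathcal M_{N,3}$ be the modular map of type $\{N,3\}$, with group $H/\Gamma(N)$.

\begin{LEM}\label{cgroup}
For $n\geq4$ and $N\geq3$, $U_n(N)$ is a string C-group. Its polytope $\mathcal P_n(N)$ has type $\{N,3,\ldots,3\}$ and $3$-faces
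$\mathcal M_{N,3}$, and covers every regular $n$-polytope with these properties.
\end{LEM}

\pf Sending $r_j$ to $\pm\beta_j$ maps $W_n$ into the units, modulo $\pm1$, of the Clifford algebra of $\bigoplus\Z\beta_j$. The even Clifford
algebra of the span of $\beta_0,\beta_1,\beta_2$ is an additive direct summand. It is the ring of integral $2\times2$ matrices, in which $H^+$
appears as $PSL_2(\Z)$. Reducing modulo $N$, we see that $H/\Gamma(N)$ embeds in $U_n(N)$.

The group $U_n(N)$ also acts on $\bigoplus\Z\beta_j$ modulo $N$. For $j\geq2$, the reflection $r_j$ does not preserve the span of
$\beta_0,\ldots,\beta_{j-1}$ there, so $r_j\notin\langle r_0,\ldots,r_{j-1}\rangle$. In particular $r_1\neq r_3$, so $S_n$ embeds as well. Since
$S_j$ is maximal in $S_{j+1}$,
\[ \langle r_0,\ldots,r_{j-1}\rangle\cap\langle r_1,\ldots,r_j\rangle=\langle r_1,\ldots,r_{j-1}\rangle . \]
The intersection property follows by induction from \cite[Prop.~2E16]{arp}. The covering property is clear from the definition of $U_n(N)$.
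\qed

By \cite[\S\S 4.1, 5.1]{ms2}, the polytopes $\mathcal C_{p,3,3}$, $\mathcal C_{p,p,3}$, $\mathcal C_{p,p,p}$ all have the group $W^p$, with respective
generators
\[ (r_0,r_1,r_2,r_3),\qquad(r_0,\,r_1r_0r_1,\,r_2,\,r_3),\qquad(r_1,\,r_0,\,r_2r_1r_0r_1r_2,\,r_3). \]
The facets of the last two are maps $\mathcal M_{p,p}$ of type $\{p,p\}$.

\begin{THM}\label{conj}
{\rm (a)} For every $N\geq3$, the universal polytope $\{\mathcal M_{N,3},\{3,3\}\}$ exists and is finite, with a group of order $\psi(N)$.\\
{\rm (b)} For every odd prime $p$,
\[ \mathcal C_{p,3,3}=\{\mathcal M_{p,3},\{3,3\}\},\quad
\mathcal C_{p,p,3}=\{\mathcal M_{p,p},\mathcal M_{p,3}\},\quad
\mathcal C_{p,p,p}=\{\mathcal M_{p,p},\mathcal M_{p,p}\}. \]
\end{THM}

\pf The polytope in (a) is $\mathcal P_4(N)$. As $-I\notin K(N)$, the even subgroup of $U_4(N)$ has order $\psi(N)/2$. This proves (a), and
Theorem~\ref{prime} gives the first equality in (b).

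Let $\langle\rho_0,\ldots,\rho_3\rangle$ be the group of either remaining universal polytope. It maps onto $W^p$, injectively on the facet group and
on the vertex-figure group. As $p$ is odd, in $W^p$ we have
\[ \langle r_0,r_1r_0r_1\rangle=\langle r_0,r_1\rangle,\qquad
\langle r_0,r_2r_1r_0r_1r_2\rangle=r_2\langle r_0,r_1\rangle r_2\ni r_1r_2r_1 . \]
In both cases, then, the facet group maps onto $H^p$. Let $\sigma_0,\sigma_1,\sigma_2$ be its elements over $r_0,r_1,r_2$, and let $\sigma_3:=\rho_3$. These
generate the whole group, and $\sigma_3$ commutes with $\langle\sigma_0,\sigma_1\rangle=\langle\rho_0,\rho_1\rangle$.

We claim that $(\sigma_2\sigma_3)^3=1$. For $\mathcal C_{p,p,3}$ this is a defining relation. For $\mathcal C_{p,p,p}$, the element
$\sigma_1\sigma_2\sigma_1$ lies in $\langle\rho_1,\rho_2\rangle$. So $\sigma_1\sigma_2\sigma_1\sigma_3$ lies in the vertex-figure group and, like its
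image $r_1r_2r_1r_3$, has period $3$. Conjugation by $\sigma_1$ proves the claim. The universal group is thus a quotient of $U_4(p)=W^p$, and so equals it.
\qed

\noindent
\textbf{Remark}. For $N=3,4,5,6$ we get $\psi(N)=120$, $384$, $14400$, $2880$. These are the known orders for the simplex, the cube, the $120$-cell and
$\{\{6,3\}_{(2,2)},\{3,3\}\}$ (see \cite[\S 11B]{arp} for the last).

\section{Groups $[\infty,3,\ldots,3]$ of higher rank}
\label{high}

\begin{THM}\label{allranks}
Let $p\geq11$ be prime and $n\geq5$. Then $U_n(p)$ is finite, and $U_n(p)=W_n^p=O_1(V_n)$ if $p\nmid n-2$.
\end{THM}

We settle rank $5$ by the method of Section~\ref{primes}, and then deduce all higher ranks at once. Put $u:=u_{e_1}$. By Theorem~\ref{prime}, the subgroup
$F:=\langle r_0,\ldots,r_3\rangle$ of $U:=U_n(p)$ is $O_1(V_4)$. For $h\in\Z_p$, let $D_h\in F$ be the reflection with root $-v+hu$. Thus $D_1=r_3$ and
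$D_hD_{h'}D_h=D_{2h-h'}$.

\begin{LEM}\label{progression}
In $U$ we have $(D_hr_4)^3=1$ for all $h\in\Z_p$.
\end{LEM}

\pf The diagonal matrices in $(H^p)^+$ commute with $r_4$, and conjugate $D_1$ to each $D_h$ with $h$ a non-zero square. So the relation holds for the arithmetic
progression $h=1,25,49$. It follows that $D_1$, $r_4$ and $s:=D_{25}r_4D_{25}$ have pairwise products of period dividing $3$. They thus satisfy the relations of the
reflections in the sides of a Euclidean equilateral triangle. In that Euclidean group, $r_4sr_4$ has its mirror parallel to that of $D_1$, so every reflection in
$\langle D_1,r_4sr_4\rangle$ has a product of period $3$ with $r_4$. In $U$ we have $r_4sr_4=D_{25}$, and these reflections map onto all the $D_h$.
\qed

\noindent
{\bf 7.1.\ Rank $5$}

Let $n=5$. Write $\beta_4=\frac12v-v'$, so that $v'\perp V_4$ and $v'\cdot v'=\frac34$. Let $\CG$ now be the graph on the cosets of $F$ in $U$, with base vertex $o$ and
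with the images of $\{o,r_4o\}$ as edges. Define the equivariant map $\pi$ by $\pi(o)=v'$. Then $|\CG|=p^2(p^2+\epsilon)|Z|$.

The group $F$ is transitive on the $k:=p(p^2-\epsilon)$ unit vectors $x\in V_4$, and the stabilizer of $v$ is $H^p$. So these vectors index the neighbours $o_x$ of $o$,
with $\pi(o_x)=-\frac12v'+\frac34x$. As triangles we take the images of the sets $\{o,r_4o,D_hr_4o\}$, each of which is permuted transitively by
$\langle D_h,r_4\rangle$, by Lemma~\ref{progression}. Now $D_hv=-v+2hu$, and $H^p$ is transitive on the isotropic lines of $V_3$. Hence $o_x,o_{x'}$ are joined in the link
exactly when $x\cdot x'=-1$, and the link is $p^2$-regular. Extended to all non-zero vectors of $V_4$, this relation has a matrix whose square is $p^3I+p^2(J-J')$, in the
notation of (\ref{square}). So Lemma~\ref{garland} again applies with $\lambda=1/\sqrt p$.

For $t\in\Z_p\setminus\{1,-1,-\frac53\}$, the images of the paths $(o_x,o,o_{x'})$ with $x\cdot x'=t$ will be said to have \textit{type} $t$. The type is determined by the
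inner product $\frac3{16}(1+3t)$ of the ends. By Witt's theorem, adjusting spinor norms in the plane $\langle x,x'\rangle^\perp$ of $V_4$, the paths of type $t$ form one orbit.
The stabilizer of such a path is dihedral of order $p-\delta$, where $\delta=\pm1$ is the type of that plane. Let $S(t)$ be the set of ends of these paths starting at $o$.

Let $(o,w,y)$ have type $t$. The $3$-space $Y:=\langle v',\pi(y)\rangle^\perp$ is non-singular. The stabilizer $R$ of $o$ and $y$ in $U^+$ is a subgroup of
$\Omega(Y)\cong PSL_2(p)$, and is transitive on the common neighbours of $o$ and $y$. We claim that $R=\Omega(Y)$.

The unit vectors $x''$ with $x''\cdot x=x''\cdot x'=-1$ form a conic with $p-\delta$ points. So $o$ and $y$ have $p-\delta$ common neighbours adjacent to $w$, whence
$|R|\geq\frac12(p-\delta)(p-\delta+1)\geq\frac12p(p-1)$. By Dickson's list \cite[II.8.27]{hup}, a proper subgroup this large is the stabilizer of an isotropic line, or is $A_5$
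with $p=11$ and $\delta=1$. In the first case the stabilizer of the path, which normalizes $R$, would fix that line; but this dihedral group fixes no isotropic line of $Y$. In the
second case there are twelve common neighbours. Their projections on $Y$ are non-isotropic and form six opposite pairs, one on each $5$-fold axis. Ten of them have the same inner
product with the projection of $\pi(w)$, and this must be $0$ since the ten include an opposite pair. By transitivity the six axes are mutually orthogonal, which is impossible in
$3$-space. This proves the claim, and shows that $|S(t)|=|F|/2|R|=k$.

Given any type $t'$, choose an isotropic $z\perp x'$ in $V_4$ with $z\cdot x=t+t'$. The unit vector $-x'+z$, viewed in the link of $w$, gives a neighbour $y'\in S(t')$ of $y$. The
Gram determinant of $v',\pi(y),\pi(y')$ is quadratic in $t'$. So, for all but at most two values of $t'$, the projection of $\pi(y')$ on $Y$ is non-isotropic, and the $R$-orbit of $y'$
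has at least $p(p-1)$ elements.

Let $f$ be the characteristic function of $S:=\bigcup S(t)$. We have shown that $Af\geq(p-5)p(p-1)>0.49\,k$ on $S$, whereas $\kappa=k/(\sqrt p-1)<0.432\,k$. By (\ref{gineq}),
\[ |\CG|<10\,|S|=10(p-3)k<10\,p^2(p^2+\epsilon). \]
Thus $|Z|<10$, and Lemma~\ref{central} proves Theorem~\ref{allranks} for $n=5$.
\medskip

\noindent
{\bf 7.2.\ Ranks $n\geq6$}

We now know that the subgroup $F':=\langle r_0,\ldots,r_4\rangle$ of $U$ is $O_1(V_5)$. Put $u':=r_2u=u_{e_2}$, and let $V_n^0$ be the orthogonal complement of
$\langle u,u'\rangle$ in $V_n$. It has basis $\beta_0,v,\beta_4,\ldots,\beta_{n-1}$. For $x\in V_n^0$, let $E(x)$ be the Eichler transformation
\[ u\mapsto u,\qquad u'\mapsto u'+x+(x\cdot x)u,\qquad y\mapsto y+2(x\cdot y)u\quad(y\in V_n^0). \]
These form a group isomorphic to $V_n^0$, which we first lift to $U$. For $x\in V_5^0$ we take the lift in $F'$.

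By Lemma~\ref{progression}, $\Sigma:=\langle D_0,r_4,\ldots,r_{n-1}\rangle$ is the Weyl group of a root system $A_{n-3}$, with simple roots $-v,\beta_4,\ldots,\beta_{n-1}$. It centralizes
$E(\beta_0)=T^{-1}$. The stabilizer $\Sigma':=\langle r_5,\ldots,r_{n-1}\rangle$ of $v$ in $\Sigma$ centralizes $F$, which contains $E(v)$. So conjugation gives a well-defined lift of $E(x)$
for each root $x$. Any two non-orthogonal roots can be moved into $V_5^0$ by $\Sigma$, so their lifts commute and add correctly. Since $A_{n-3}$ has a basis of pairwise non-orthogonal roots, of
which every other root is a negative or a difference, these lifts and $T$ generate a group $\CT\cong V_n^0$. We again call its elements $E(x)$. Put $E^-(x):=r_2E(x)r_2$ and $\CT^-:=r_2\CT r_2$.

Let $L_4$ be the stabilizer in $F$ of both lines $\langle u\rangle$ and $\langle u'\rangle$, and let $L:=\langle L_4,\Sigma\rangle$. Since $\CT$ is generated by the $\Sigma'$-conjugates of
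$E(V_5^0)$, it is normalized by $L_4$, and hence by $L$. As $r_2$ normalizes $L$, the group $L$ normalizes $\CT^-$ too. Put $P:=\CT L$.

Scaling $u$ by $c$ and $u'$ by $c^{-1}$ has spinor norm $c$. So $L_4$ induces the full orthogonal group of the plane $V_4^0$, which contains a rotation of period $p\pm1$. By (R), $L$ induces $O(V_n^0)$
when $V_n^0$ is non-singular. Otherwise $V_n^0=V_{n-1}^0\oplus\mbox{rad}\,V_n$, and the induced group is a subgroup of
\[ \mbox{Hom}(V_{n-1}^0,\mbox{rad}\,V_n)\rtimes O(V_{n-1}^0) \]
which properly contains the second factor. By irreducibility it is the whole group. This has two consequences.

\begin{itemize}
\item[(i)] A subspace of $V_n^0$ which meets $\mbox{rad}\,V_n$ trivially, and is isometric to a subspace of $V_5^0$, can be moved into $V_5^0$ by $L$. This follows from Witt's theorem.
\item[(ii)] The stabilizer of $\langle u\rangle$ in $F'$ lies in $P$, and $F'\subseteq P\CT^-P$. For the first assertion, apply the description of $L$ with $n=5$. For the second, this stabilizer has three
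orbits on the isotropic lines of $V_5$, each containing a line spanned by some $E^-(x)u=u+x+(x\cdot x)u'$.
\end{itemize}

\noindent
Of course, (ii) holds equally for the $L$-conjugates of $F'$.

We claim that $U=P\CT^-P$. Since $U$ is generated by $P$ and $r_2$, and $r_2$ normalizes $L$, it suffices to show that each element $g=r_2E(y)E^-(x)$ with $x\neq0$ lies in $P\CT^-P$.

If $x\cdot x\neq0$, then $E^-(x)u$ is a multiple of $E(x/(x\cdot x))u'$. So $E^-(x)\in\CT r_2P$ by (i) and (ii), and $g\in\CT^-P$. If $x\cdot x=0$ and $x\cdot y\neq0$, then (i) applies to the hyperbolic plane
$\langle x,y\rangle$, and $g\in LF'L$.

Suppose finally that $x\cdot x=x\cdot y=0$. It is enough to prove that
\begin{equation}\label{coset}
E(y)E^-(x)P=E^-(x)P,
\end{equation}
for then $g\in E(x)r_2P\subseteq PF'P$. First let $x\notin\mbox{rad}\,V_n$. The vectors $y$ satisfying (\ref{coset}) form a subspace. As $n\geq6$, the subspace $x^\perp$ of $V_n^0$ is spanned by its vectors of any
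prescribed non-zero norm. We may therefore assume that (i) applies to $\langle x,y\rangle$. Then (\ref{coset}) follows from (ii), because $E(y)$ fixes $E^-(x)u=u+x$.

If instead $x\in\mbox{rad}\,V_n$, then $n\geq13$. Write $x=x_1+x_2$, with $x_1$ isotropic, orthogonal to $y$, and outside the radical; then $x_2$ has the same properties. By the previous case,
$E^-(-x_1)E(y)E^-(x_1)=E(y')\ell$ for some $y'\in V_n^0$ and $\ell\in L$. This element fixes $u$ and $x_2$, so $\ell$ fixes both, and $y'\cdot x_2=0$. Thus $\ell$ commutes with $E^-(x_2)$, and by the previous case
$E(y')$ fixes the coset $E^-(x_2)P$. This gives (\ref{coset}), and the claim is proved.

An element of $PE^-(x)P$ fixes $\langle u\rangle$ only if $x=0$. Hence $Z\leq P$, and $[Z,\CT]\leq Z\cap\CT=\{1\}$. So $T$ centralizes $Z$, and Lemma~\ref{central} completes the proof of Theorem~\ref{allranks}.
\qed

\noindent
{\bf 7.3.\ Composite moduli}

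\begin{THM}\label{tower}
Let $n\geq5$ and $N\geq3$. The universal polytope $\mathcal P_n(N)$, of type $\{N,3,\ldots,3\}$, is finite if $N$ is prime to $35$, and is infinite if $5\mid N$.
\end{THM}

\pf The group $\Gamma(5)$ is the normal closure of $T^5$ in $H$. So if $5\mid N$, then $U_n(N)$ maps onto the infinite Coxeter group $[5,3,\ldots,3]$.

The groups $U_n(1)$, $U_n(2)$, $U_n(3)$ are quotients of finite Coxeter groups. In view of Theorem~\ref{allranks}, it remains to show that $U:=U_n(qN)$ is finite whenever $U_n(q)$ and $U_n(N)$ are, where $q$ is a prime
which is odd or divides $N$. Define $T_{jl}$ for $j,l\leq n$ as the $S_n$-conjugates of $T$. Any two of them lie in an $S_n$-conjugate of $W_4$, so the commutation relations of Lemmas~\ref{layer} and \ref{coprime} hold in $U$.

If $q\mid N$, the $T_{jl}^N$ generate a finite abelian group. It is normal by (\ref{rzero}), as in Lemma~\ref{layer}, and the quotient is $U_n(N)$. If $q\nmid N$, the $T_{jl}^N$ and the $T_{jl}^q$ generate commuting
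$S_n$-invariant subgroups with product $U^+$. These are therefore normal, with quotients $U_n(N)$ and $U_n(q)$. Their intersection is central and of finite index in $U^+$, so the commutator subgroup of $U^+$ is finite by Schur's
theorem. Being generated by finitely many elements of finite period, $U^+$ is finite.
\qed

\noindent
\textbf{Remark}. For $n\geq5$ we have not decided the case in which $N$ is divisible by $7$ but not by $5$. By the last proof it depends only on the finiteness of $U_n(7)$. The argument for Lemma~\ref{progression} fails there,
since the non-zero squares modulo $7$ contain no arithmetic progression of three distinct terms.

\end{document}
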